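\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assum}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}

\begin{document}

\title{The critical finite-size gap scaling of frustration-free Hamiltonians on arbitrary graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, up to constants, the local gap threshold for finite-range frustration-free Hamiltonians on every graph of bounded degree. It is the gradient cost of the best partition of unity at the given scale. This removes the logarithmic correction from a theorem of Lemm and Lucia and extends the inverse-square law to trees and planar graphs. On other graphs the gap can close arbitrarily slowly. The law also fails for periodic boundary conditions: we construct translation-invariant chains whose gap lies between $cL^{-1-\epsilon}$ and $CL^{-1}$ on all large rings. This disproves a conjecture of Masaoka, Soejima and Watanabe.
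\end{abstract}

\section{Introduction, setup and main results}
\subsection{Introduction}

A finite-size criterion says that a frustration-free Hamiltonian is gapped as soon as the gaps of its subsystems of some size $r$ exceed a threshold. Read backwards, it forces the subsystem gaps of a gapless model to fall below that threshold at every scale. The smallest valid threshold is the \emph{critical finite-size gap scaling}.

The first such criterion is due to Knabe \cite{Kn}. Gosset and Mozgunov \cite{GM} introduced weighted subsystems and reached the optimal order $r^{-2}$ on the chain and the square lattice. Anshu \cite{An} obtained this order on hypercubic lattices of any dimension, without translation invariance. Lemm and Xiang \cite{LX} improved the constants and treated the honeycomb and triangular lattices. Refining the method of \cite{KL}, Lemm and Lucia \cite{LL} proved a bound of order $(\log r)^{4+\epsilon}r^{-2}$ for all finite-range interactions on graphs that embed bi-Lipschitzly in $\mathbb R^D$. For general bounded-degree graphs there are criteria based on subsystems of a fixed small size \cite{MH,HL}.

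The theorem of \cite{LL} leaves three questions. Is the logarithm needed? What happens without Euclidean geometry, for instance on trees or expanders? Does the bound hold for periodic boundary conditions? Masaoka, Soejima and Watanabe conjectured that the gap of a gapless frustration-free system of linear size $L$ is $O(L^{-2})$ for any boundary conditions \cite[Conclusion]{MSW1}. They proved this, up to logarithms, when ground state correlations decay like a power \cite{MSW2}.

We answer all three questions. Our main contribution is that \textit{on every bounded-degree graph, the critical scaling equals an explicit geometric quantity up to constants}. This quantity is of order $r^{-2}$ in the setting of \cite{LL} and far beyond it, but not on all graphs. We then show that \textit{the periodic conjecture is false in every dimension}, even for translation-invariant interactions.

The upper bound combines the weights of \cite{GM} with the idea of IMS localization \cite{CFKS}. A Cauchy--Schwarz inequality replaces the use of translation symmetry in \cite{GM}, and no Detectability Lemma is needed. The matching lower bound comes from convex duality.

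\subsection{Assumptions on the graph and the Hamiltonian}

\begin{assum}[Graph]\label{as:graph}
$\Gamma$ is a connected graph with at least one edge and with degrees at most $\Delta<\infty$.
\end{assum}

We write $x\sim y$ for neighbors. Diameters and closed balls $B(x,r)$ refer to the graph distance $d_\Gamma$. Each site carries a copy of $\C^d$. An interaction assigns to each finite nonempty $X\subset\Gamma$ an operator $\Phi(X)$ acting on the sites of $X$. For finite $\Lambda$ we set $H_\Lambda=\sum_{X\subset\Lambda}\Phi(X)$.

\begin{assum}[Interaction]\label{as:int}
$\Phi$ is not identically zero, $\Phi(X)\geq0$, and $\Phi_{\max}=\sup_X\|\Phi(X)\|$ is finite. There is $R\geq 1$ such that $\Phi(X)=0$ if $\diam X>R$. Every $H_\Lambda$ has a nontrivial kernel.
\end{assum}

In contrast to \cite{LL}, we need no lower bound on the nonzero eigenvalues of $\Phi(X)$. Let $\gap(H)$ be the least nonzero eigenvalue of $H\geq 0$, with $\gap(0)=\infty$. Put
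\[
\gamma(r)=\inf_{\diam\Lambda\leq r}\gap(H_\Lambda),\qquad \gap(\Gamma)=\inf_{\Lambda\text{ finite}}\gap(H_\Lambda).
\]

\begin{defn}
A \emph{partition at scale $r$} is a countable family of functions $f_\alpha:\Gamma\to[0,\infty)$, each supported in a set of diameter at most $r$, such that $f(x)=(f_\alpha(x))_\alpha$ is a unit vector in $\ell^2$ for every $x$. The \emph{localization cost} of $\Gamma$ is
\[
\theta_\Gamma(r)=\inf_f\ \sup_{x\sim y}\|f(x)-f(y)\|^2,
\]
where $f$ runs over partitions at scale $r$.
\end{defn}

Clearly $\theta_\Gamma(r)\leq2$. If $\Gamma$ is infinite, then $\theta_\Gamma(r)\geq2/(r+1)^2$, because $f(x)\perp f(y)$ when $d_\Gamma(x,y)>r$. The condition $\theta_\Gamma(r)\to0$ is a standard formulation of Yu's property A \cite{Yu,Tu}.

\subsection{Main results}

Assumptions \ref{as:graph} and \ref{as:int} are in force throughout.

\begin{thm}[Main result]\label{thm:main}
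There is a constant $C$, depending only on $\Delta$ and $R$, such that for all $r\geq R$,
\begin{equation}\label{eq:main}
\gap(\Gamma)\geq\tfrac18\,\gamma(r)-C\,\Phi_{\max}\,\theta_\Gamma(r).
\end{equation}
\end{thm}

\begin{thm}[Optimality on every graph]\label{thm:converse}
For every $\Gamma$, every $r\geq2$ and every $\delta\in(0,1)$, there is an interaction with $R=2$, $d=2^{2\Delta+1}$ and $\Phi_{\max}\leq\Delta+1$ such that
\[
\gap(\Gamma)=\delta\qquad\text{and}\qquad\gamma(r)\geq\tfrac15\,\theta_\Gamma(r).
\]
\end{thm}

Thus any criterion $\gap(\Gamma)\geq c\,(\gamma(r)-t(r))$ that is valid for this class of interactions has $t(r)\geq\theta_\Gamma(r)/5$. In particular, a criterion with $t(r)\to0$ exists if and only if $\Gamma$ has property A.

Recall that $\Gamma$ has \emph{finite Assouad--Nagata dimension} if there are $n$ and $c$ with the following property. For every $s\geq1$, $\Gamma$ has a cover by sets of diameter at most $cs$ such that each ball of radius $s$ meets at most $n$ of them. This holds for every graph that excludes a fixed finite minor (by \cite{Di,Liu} and compactness), and hence for trees and planar graphs.

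The setting of \cite{LL} is a graph $\Gamma\subset\mathbb R^D$ with
\begin{equation}\label{eq:embed}
C_\Gamma^{-1}|x-y|\leq d_\Gamma(x,y)\leq C_\Gamma|x-y|.
\end{equation}
There, $l_k=(3/2)^{k/D}$, and $\gap(\mathcal F_k)$ is the infimum of $\gap(H_\Lambda)$ over sets $\Lambda$ that fit in an axis-parallel box with sides $l_{k+1},\dots,l_{k+D}$. The main theorem of \cite{LL} states that $\gap(\mathcal F_k)=o(k^{4+\epsilon}l_k^{-2})$ if $\gap(\Gamma)=0$.

\begin{cor}[Inverse-square law]\label{cor:square}
Suppose that $\gap(\Gamma)=0$.
\begin{itemize}
\item[(i)] If $\Gamma$ has finite Assouad--Nagata dimension, then $\gamma(r)=O(r^{-2})$.
\item[(ii)] If $\Gamma$ satisfies \eqref{eq:embed}, then $\gap(\mathcal F_k)=O(l_k^{-2})$.
\item[(iii)] On any $\Gamma$, $\gamma(r)=O\big(r^{-2}\log^2V(r)\big)$, where $V(r)=\sup_x|B(x,r)|$.
\end{itemize}
\end{cor}

The Heisenberg ferromagnet shows that (ii) is sharp. For interactions on $\Z^D$, the bound (ii) was already available from \cite{An}.

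The interaction in Theorem \ref{thm:converse} depends on $r$ and $\delta$. The next result shows that the inverse-square law can also fail for one fixed gapless interaction.

\begin{prop}[Slow closing]\label{prop:slow}
\leavevmode
\begin{itemize}
\item[(i)] For every function $\rho(r)\to0$, there are a graph with $\Delta=4$ and an interaction with $\gap(\Gamma)=0$ and $\gamma(r)\geq\min\{\rho(r),1/20\}$ for all $r$.
\item[(ii)] On the standard Cayley graph of the wreath product $\Z\wr\Z$, there is a group-invariant interaction with $c/r\leq\gamma(r)\leq C/r$ for all large $r$.
\end{itemize}
\end{prop}

Our last result concerns the Hamiltonian $H_L^{\rm per}$ on the torus $(\Z/L\Z)^D$.

\begin{thm}[Periodic boundary conditions]\label{thm:per}
For every $D\geq1$ and $\epsilon>0$, there are a translation-invariant interaction on $\Z^D$ and constants $c,C>0$ such that the following holds for all large $L$. The kernel of $H_L^{\rm per}$ is spanned by one product state, and
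\[
c\,L^{-1-\epsilon}\leq\gap(H_L^{\rm per})\leq C\,L^{-1}.
\]
\end{thm}

\begin{rmk}
As in \cite{MSW2}, gapless here means that the least nonzero eigenvalue tends to zero. The ground state in Theorem \ref{thm:per} has no correlations, and the low-lying states belong to a sector that is frustrated on the torus but not on open boxes. So some hypothesis like the one in \cite{MSW2} is necessary for the periodic bound. We do not claim that these models have a conformal scaling limit.
\end{rmk}

\section{Proof strategy}
\subsection{Weighted subsystems}

Theorem \ref{thm:main} rests on the following abstract estimate, which is proved in Subsection \ref{ss:loc}.

\begin{lm}[Localization bound]\label{lm:loc}
Let $h_1,\dots,h_N\geq0$ be matrices of norm at most $J$, each of which fails to commute with at most $g$ others. For $\alpha$ in a countable set, let $S_\alpha\subset\{1,\dots,N\}$, let $a_\alpha>0$, and let $w_\alpha\geq0$ be a function supported in $S_\alpha$. Write $w(i)=(w_\alpha(i))_\alpha$ and suppose that
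\begin{itemize}
\item[(a)] $\|w(i)\|=1$ for all $i$, and $\|w(i)-w(j)\|^2\leq\eta$ whenever $[h_i,h_j]\neq0$;
\item[(b)] $\sum_\alpha a_\alpha w_\alpha(i)\geq1$ and $\sum_{\alpha:\,i\in S_\alpha}a_\alpha^2\leq M$ for all $i$;
\item[(c)] $\gap\big(\sum_{i\in S_\alpha}h_i\big)\geq\gamma>0$ for all $\alpha$.
\end{itemize}
Then $\gap\big(\sum_ih_i\big)\geq\gamma/M-gJ\eta/2$.
\end{lm}

We repeatedly normalize vectors using the Dunkl--Williams inequality, valid in any Hilbert space:
\begin{equation}\label{eq:DW}
\Big\|\frac u{\|u\|}-\frac v{\|v\|}\Big\|\leq\frac{2\|u-v\|}{\|u\|+\|v\|}.
\end{equation}

\subsection{Proof of Theorem \ref{thm:main} assuming Lemma \ref{lm:loc}}

An arbitrary partition need not satisfy (b) with a bounded $M$. We fix this by cutting each function into dyadic layers, a device familiar from Sobolev inequalities \cite{BCLS}. For $k\in\Z$ and $t\geq0$, let $\varphi_k(t)=\min\{(t-2^k)_+,2^k\}$. Then
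\begin{equation}\label{eq:layers}
\sum_k|\varphi_k(t)-\varphi_k(s)|^2\leq|t-s|^2,\qquad
\sum_k\varphi_k(t)^2\geq\frac{t^2}4,\qquad
\sum_{k:\,2^k<t}4^k\leq\frac43t^2.
\end{equation}
The first bound holds because the $\varphi_k$ are nondecreasing and sum to $t$. For the second, write $t=2^j(1+u)$ with $0\leq u\leq1$. The sum is then $4^j(\frac13+u^2)\geq4^j(1+u)^2/4$. The third is a geometric series.

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume $\gamma(r)>0$. Fix a finite $\Lambda$, a number $\theta>\theta_\Gamma(r)$, and a partition $f$ at scale $r$ with $\|f(x)-f(y)\|^2\leq\theta$ for $x\sim y$. Set
\[
b=V(R),\qquad g=b\,2^b,\qquad\sigma^2=bR^2\theta .
\]
Each set of diameter at most $R$ meets at most $g$ such sets. We show that
\begin{equation}\label{eq:goal}
\gap(H_\Lambda)\geq\tfrac18\gamma(r)-13g\,\Phi_{\max}\,\sigma^2,
\end{equation}
which gives \eqref{eq:main} as $\theta\downarrow\theta_\Gamma(r)$.

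If $X$ is minimal under inclusion with $\Phi(X)\neq0$, then $H_X=\Phi(X)$. Hence $\gamma(r)\leq\Phi_{\max}$, and \eqref{eq:goal} is trivial for $\sigma>1/10$. Assume now that $\sigma\leq1/10$.

For $X\subset\Lambda$ with $\Phi(X)\neq0$, put $m_\alpha(X)=\min_{x\in X}f_\alpha(x)$. For every $x\in X$,
\[
\|m(X)-f(x)\|^2\leq\sum_{y\in X}\|f(y)-f(x)\|^2\leq\sigma^2 .
\]
Therefore $9/10\leq\|m(X)\|\leq1$, and $\|m(X)-m(Y)\|\leq2\sigma$ if $X\cap Y\neq\emptyset$.

We apply Lemma \ref{lm:loc} to the operators $\Phi(X)$, with indices $(\alpha,k)$ and
\[
u_{\alpha,k}(X)=\varphi_k(m_\alpha(X)),\quad w(X)=\frac{u(X)}{\|u(X)\|},\quad
S_{\alpha,k}=\{X:m_\alpha(X)>2^k\},\quad a_{\alpha,k}=\tfrac{20}9\,2^k .
\]
By \eqref{eq:layers}, $\|u(X)\|\geq9/20$, and $\|u(X)-u(Y)\|\leq2\sigma$ for intersecting $X,Y$. So \eqref{eq:DW} gives (a) with $\eta=25\sigma^2$. Since $2^k\geq\varphi_k$, we have
\[
\sum_{\alpha,k}a_{\alpha,k}w_{\alpha,k}(X)\geq\tfrac{20}9\|u(X)\|\geq1,\qquad
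\sum_{\alpha,k:\,X\in S_{\alpha,k}}a_{\alpha,k}^2\leq\tfrac{400}{81}\cdot\tfrac43\,\|m(X)\|^2\leq8 .
\]
This is (b) with $M=8$. Finally, the terms in $S_{\alpha,k}$ add up to $H_U$, where $U=\Lambda\cap\{f_\alpha>2^k\}$ has diameter at most $r$. So (c) holds with $\gamma=\gamma(r)$, and \eqref{eq:goal} follows.
\end{proof}

\subsection{Proof of Lemma \ref{lm:loc}}\label{ss:loc}

Let $H=\sum_ih_i$, and let $\psi$ be a normalized eigenvector with eigenvalue $\lambda>0$. Set $e_i=\langle\psi,h_i\psi\rangle$, so that $\sum_ie_i=\lambda$. Define
\[
H_\alpha=\sum_{i\in S_\alpha}h_i,\qquad B_\alpha=\sum_iw_\alpha(i)h_i .
\]
Since $\langle w(i),w(j)\rangle=1-\frac12\|w(i)-w(j)\|^2$, we have
\[
\sum_\alpha\|B_\alpha\psi\|^2=\lambda^2-\frac12\sum_{i,j}\|w(i)-w(j)\|^2\,\mathrm{Re}\langle h_i\psi,h_j\psi\rangle .
\]
If $h_i$ and $h_j$ commute, then $h_ih_j\geq0$. For the other pairs we use (a) and $|\langle h_i\psi,h_j\psi\rangle|\leq J(e_i+e_j)/2$. This yields
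\begin{equation}\label{eq:IMS}
\sum_\alpha\|B_\alpha\psi\|^2\leq\lambda^2+\tfrac12gJ\eta\lambda .
\end{equation}

Let $Q_\alpha$ project onto the range of $H_\alpha$. The kernel of $H_\alpha$ is annihilated by $B_\alpha$, so $B_\alpha=Q_\alpha B_\alpha$. By (c), $Q_\alpha\leq H_\alpha/\gamma$. Hence (b) gives
\[
\sum_\alpha a_\alpha^2\|Q_\alpha\psi\|^2\leq\frac1\gamma\sum_ie_i\sum_{\alpha:\,i\in S_\alpha}a_\alpha^2\leq\frac{M\lambda}\gamma .
\]
Using (b) again, then Cauchy--Schwarz and \eqref{eq:IMS}, we obtain
\[
\lambda\leq\sum_\alpha a_\alpha\langle\psi,B_\alpha\psi\rangle
=\sum_\alpha a_\alpha\langle Q_\alpha\psi,B_\alpha\psi\rangle
\leq\Big(\frac{M\lambda}\gamma\Big)^{1/2}\Big(\lambda^2+\tfrac12gJ\eta\lambda\Big)^{1/2}.
\]
Squaring and dividing by $\lambda^2$ gives $\gamma/M\leq\lambda+gJ\eta/2$. \qed

\subsection{Proof of Corollary \ref{cor:square}}

By Theorem \ref{thm:main}, it suffices to bound $\theta_\Gamma$. We do so with partitions of the form $f(x)=t(x)/\|t(x)\|$.

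(i) Take the cover at scale $s=r/(c+2)$. For each set $U$ in it, let $t_U(x)=(1-d_\Gamma(x,U)/s)_+$. The supports have diameter at most $r$. Moreover $\|t(x)\|\geq1$, and $\|t(x)-t(y)\|^2\leq2n/s^2$ for $x\sim y$. By \eqref{eq:DW}, $\theta_\Gamma(r)\leq2n(c+2)^2r^{-2}$.

(ii) Under \eqref{eq:embed}, a grid of cubes of side $s$ gives the cover required in (i). A set of graph diameter at most $l_k/C_\Gamma$ fits in a cube of side $l_k$. Hence $\gap(\mathcal F_k)\leq\gamma(l_k/C_\Gamma)$.

(iii) Let $V=V(r)\geq2$ and $\beta=2r^{-1}\log V$. For $z\in\Gamma$, let $t_z(x)=(e^{-\beta d_\Gamma(x,z)}-1/V)_+$. This function is supported in $B(z,r/2)$, and $\|t(x)\|\geq1/2$. If $x\sim y$ and $t_z(x)>t_z(y)$, then $t_z(x)-t_z(y)\leq\beta(t_z(x)+1/V)$. At most $2V$ indices $z$ contribute to $t(x)-t(y)$, so
\[
\|t(x)-t(y)\|\leq\beta\big(\|t(x)\|+\|t(y)\|+1\big)\leq2\beta\big(\|t(x)\|+\|t(y)\|\big).
\]
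By \eqref{eq:DW}, $\theta_\Gamma(r)\leq16\beta^2$. \qed

\section{Optimality of the threshold}

Let $\mu\geq0$ be a function on the edges of $\Gamma$. Put $m(x)=\sum_{y\sim x}\mu_{xy}$ and $\Gamma_\mu=\{x:m(x)>0\}$. For finite nonempty $S\subset\Gamma_\mu$, define the Dirichlet eigenvalue
\[
\lambda_\mu(S)=\min_f\frac{\sum_{\text{edges }xy}\mu_{xy}(f(x)-f(y))^2}{\sum_xm(x)f(x)^2}\in[0,1],
\]
where $f\neq0$ is real and supported in $S$. We first realize these numbers as spectral gaps, and then choose $\mu$.

\subsection{Dirichlet eigenvalues as spectral gaps}

\begin{lm}\label{lm:model}
Let $\delta\in[0,1)$ and $d=2^{2\Delta+1}$. There are projections $h_x$, $x\in\Gamma_\mu$, that annihilate a common product state and satisfy
\[
\gap\Big(\sum_{x\in S}h_x\Big)=\delta+(1-\delta)\lambda_\mu(S)
\]
whenever the right side is positive. Each $h_x$ acts only on $x$ and on the neighbors $y$ with $\mu_{xy}>0$.
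\end{lm}

\begin{proof}
We use free fermions coupled to a static $\Z_2$ gauge field, as in Kitaev's honeycomb model \cite{Ki}. Orient the edges. Place at each vertex $x$ a fermion mode $a_x$, a mode $a_e$ for each outgoing edge $e$, and a mode $b_{x,e}$ for each incident edge $e$. Add idle modes so that each vertex has $2\Delta+1$ modes. For an edge $e$ from $x$ to $y$, set
\[
u_e=i(b_{x,e}+b_{x,e}^\dagger)(b_{y,e}+b_{y,e}^\dagger),\qquad a_{e,x}=a_e,\qquad a_{e,y}=u_ea_e .
\]
The $u_e$ are self-adjoint involutions that commute with each other and with all $a$-modes. Define
\[
c_x=\sqrt\delta\,a_x+\sum_{e\ni x}\sqrt{(1-\delta)\mu_e/m(x)}\;a_{e,x},\qquad h_x=c_x^\dagger c_x .
\]
Since $c_x^2=0$ and $\{c_x,c_x^\dagger\}=1$, the operator $h_x$ is a projection. It annihilates the vacuum.

Each summand of $c_x$ is odd in the modes at $x$ and even in the modes at every other vertex. So $h_x$ is a sum of products of even single-vertex operators. Under the Jordan--Wigner identification of Fock space with $\bigotimes_x\C^d$, such products carry no strings. Thus $h_x$ is a spin operator with the stated support, independent of the ordering of the vertices.

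On a joint eigenspace $u_e=\pm1$, the operator $\sum_{x\in S}h_x$ is the second quantization of $\sum_{x\in S}|v_x\rangle\langle v_x|$, where $v_x$ is the coefficient vector of $c_x$. Its least nonzero eigenvalue is therefore that of the Gram matrix $G^u$ of $(v_x)_{x\in S}$. The nonzero entries of this matrix are
\[
G^u_{xx}=1,\qquad G^u_{xy}=(1-\delta)\,u_{xy}\,\mu_{xy}/\sqrt{m(x)m(y)}\quad(x\sim y).
\]
Write $G^-$ for the matrix with $u\equiv-1$. Its lowest eigenvalue is $\delta+(1-\delta)\lambda_\mu(S)$. For every $u$ we have $\langle f,G^uf\rangle\geq\langle|f|,G^-|f|\rangle$. All sign patterns occur, so the claim follows.
\end{proof}

We turn these projections into an interaction by setting $\Phi(X)=\sum_{x:\,B(x,1)=X}h_x$. Then $R=2$ and $\Phi_{\max}\leq\Delta+1$, and
\begin{equation}\label{eq:interior}
H_\Lambda=\sum_{x\in S}h_x,\qquad S=\{x\in\Gamma_\mu:B(x,1)\subset\Lambda\}\subset\Lambda .
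\end{equation}

\subsection{Proof of Theorem \ref{thm:converse}}

The next lemma is a quantitative relative of the equivalence between property A and operator norm localization, proved by Sako \cite{Sa}; see also \cite{BNSWW}.

\begin{lm}\label{lm:dual}
For every $r$ there is a finitely supported $\mu\neq0$ such that $\lambda_\mu(S)\geq\theta_\Gamma(r)/5$ for all $S\subset\Gamma_\mu$ of diameter at most $r$.
\end{lm}

\begin{proof}
Let $t=\theta_\Gamma(r)/5<1$, and suppose that the claim fails. Then $t>0$. For $f\geq0$ supported in a set of diameter at most $r$, define a function on the edges by
\[
q_f(xy)=t\big(f(x)^2+f(y)^2\big)-(f(x)-f(y))^2 .
\]
By assumption, every finitely supported $\mu\geq0$ with $\mu\neq0$ has $\sum_e\mu_eq_f(e)>0$ for some such $f$.

Fix a finite set $E$ of edges. The convex cone generated by the $q_f$ in $\mathbb R^E$ meets the open positive orthant, since otherwise a separating hyperplane would give a $\mu$ contradicting the previous sentence. As $q_{sf}=s^2q_f$, there is a finite family $F=(f_\alpha)$ with
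\[
\|F(x)-F(y)\|^2<t\big(\|F(x)\|^2+\|F(y)\|^2\big)\qquad(xy\in E).
\]
Since $t<1$, both $F(x)$ and $F(y)$ are nonzero. Normalize $F$ at every point where it is nonzero. By \eqref{eq:DW}, we then have $\|F(x)-F(y)\|^2\leq4t$ on $E$.

Replace each group of functions with a common support by the square root of the sum of their squares. This preserves $\|F(x)\|$ and does not increase $\|F(x)-F(y)\|$. The family is now indexed by sets of diameter at most $r$, and each vertex lies in finitely many such sets. Let $E$ exhaust the edges and pass to a pointwise convergent subsequence. The limit is a partition at scale $r$. It gives $\theta_\Gamma(r)\leq4t$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:converse}]
Use Lemma \ref{lm:model} with the $\mu$ of Lemma \ref{lm:dual}. By \eqref{eq:interior}, $\gamma(r)\geq\theta_\Gamma(r)/5$, and all gaps are at least $\delta$. The set $\Gamma_\mu$ is finite, and its indicator function shows that $\lambda_\mu(\Gamma_\mu)=0$. Hence $\gap(\Gamma)=\delta$.
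\end{proof}

\subsection{Proof of Proposition \ref{prop:slow}}

(i) Finite connected cubic graphs of arbitrarily large girth exist \cite{ES}. For $n\geq2$, choose one, $G_n$, whose girth exceeds $2r+1$ for every $r$ with $\rho(r)>1/n$. Form $\Gamma$ by joining each $G_n$ to $G_{n+1}$ by one edge, using distinct endpoints. On $G_n$, take the model of Lemma \ref{lm:model} with $\delta=1/n$ and with $\mu$ the indicator of the edges of $G_n$. These models act on disjoint sets of sites, and $\gap(\Gamma)=0$.

Let $\diam\Lambda\leq r$. If $1/n\geq\rho(r)$, the part of $H_\Lambda$ in $G_n$ has gap at least $\rho(r)$. Otherwise $\Lambda\cap G_n$ induces a forest of degree at most $3$, whose adjacency matrix has norm at most $2\sqrt2$. That part then has gap at least $1-2\sqrt2/3>1/20$.

(ii) The vertices are pairs $(\eta,p)$, with $\eta:\Z\to\Z$ finitely supported and $p\in\Z$. An edge changes either $p$ or $\eta(p)$ by $\pm1$. Thus the edges split into two families of copies of $\Z$, which we call position lines and lamp lines. Take $\mu\equiv1$ and $\delta=0$, and orient the edges in the increasing direction. The resulting interaction is invariant under the group.

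Let $f$ be supported in a set $S$ of diameter at most $r$, and let $\mathcal E(f)=\sum_{\text{edges }xy}(f(x)-f(y))^2$. After a translation, $\sum_j|\eta(j)|\leq r$ on $S$. On a single line we have $\max f^2\leq\|f\|\,\mathcal E(f)^{1/2}$, with both factors computed on that line. The set $\{|\eta(p)|\leq\sqrt r\}$ meets each lamp line in at most $3\sqrt r$ points. The rest of $S$ meets each position line in at most $\sqrt r$ points. Summing over lines with Cauchy--Schwarz gives $\|f\|^2\leq4\sqrt r\,\|f\|\,\mathcal E(f)^{1/2}$. Hence $\lambda_\mu(S)\geq1/(64r)$.

For the upper bound, let $\phi(j)=(n-|j|)_+$. Set $f(\eta,p)=\phi(p)\prod_{|j|<n}\phi(\eta(j))$ if $\eta$ vanishes outside $(-n,n)$, and $f(\eta,p)=0$ otherwise. Then $\mathcal E(f)=O(n^{-2})\|f\|^2$, and the support of $f$ has diameter $O(n^2)$. Now apply Lemma \ref{lm:model} and \eqref{eq:interior}. \qed

\section{Periodic boundary conditions}

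Let $\T=\C/(\Z+i\Z)$, and let $|z|_\T$ be the distance from $z$ to $0$. We build a ferromagnet whose order parameter lies in $\T$ and advances by $\tau$ from each site to the next. On a ring of length $L$, it fails to close up by $L\tau$. The following proposition computes the energy cost.

\begin{prop}\label{prop:ring}
Let $\epsilon>0$, and let $1,\mathrm{Re}\,\tau,\mathrm{Im}\,\tau$ be rationally independent. There is a translation-invariant chain with $d=3$, whose terms are finite-range projections, with the following property. For all large $L$, its lowest eigenvalue $E_L$ on the ring of length $L$ satisfies $E_L\leq C/L$, and
\[
E_L\geq c\,|L\tau|_\T^2\,L^{-1-\epsilon}\qquad\text{if }|L\tau|_\T\geq L^{-1/4}.
\]
\end{prop}

\subsection{Proof of Theorem \ref{thm:per} assuming Proposition \ref{prop:ring}}

Fix $m\geq4$. The set of $(\tau_1,\dots,\tau_m)\in\T^m$ with $\max_i|L\tau_i|_\T<L^{-1/m}$ has measure at most $\pi^mL^{-2}$. By Borel--Cantelli, we can choose $\tau_1,\dots,\tau_m$, each as in Proposition \ref{prop:ring}, such that $\max_i|L\tau_i|_\T\geq L^{-1/m}$ for all large $L$. Stack the $m$ chains without coupling, on the site space $(\C^3)^{\otimes m}$. The lowest energies add, so their sum $E$ satisfies
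\[
c\,L^{-1-\epsilon-2/m}\leq E\leq C/L .
\]

Now enlarge the site space by one orthogonal \emph{blank} state. Extend each term by zero on configurations in which one of its sites is blank. For each pair of neighbors, add the projection onto the states in which exactly one of the two is blank. The Hamiltonian preserves the set of blank sites. The all-blank state is annihilated by every term. Mixed configurations have energy at least $1$, and the sector without blanks has lowest energy $E$. Hence the gap is $E$ for large $L$.

Since $\epsilon$ and $m$ are arbitrary, this proves the case $D=1$. For $D>1$, put an independent copy of the chain on each line parallel to the first axis. \qed

\subsection{Product states on an elliptic curve}

Embed $\T$ holomorphically in the complex projective plane as a smooth cubic, and let $v(z)\in\C^3$ be a unit vector representing the image of $z$. Since this is an embedding of a compact manifold,
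\begin{equation}\label{eq:overlap}
1-C|z-w|_\T^2\leq|\langle v(z),v(w)\rangle|^2\leq e^{-c|z-w|_\T^2}.
\end{equation}
For a finite interval $I\subset\Z$, set
\[
\Psi_I(z)=\bigotimes_{j\in I}v(z+j\tau),
\]
and let $P_I$ project onto the span of the $\Psi_I(z)$, $z\in\T$. These projections are translates of each other for fixed $|I|$, and $P_I\leq P_J$ if $J\subset I$. Up to a common factor, the components of $\Psi_I$ are holomorphic sections of a line bundle of degree $3|I|$. By Riemann--Roch,
\begin{equation}\label{eq:rank}
\operatorname{rank}P_I\leq3|I| .
\end{equation}
These spans are dual to the graded pieces of the twisted homogeneous coordinate rings of \cite{ATV}, but we use nothing from that theory.

Locally, $v=u/\|u\|$ with $u$ holomorphic. The function $\omega=\pi^{-1}\partial\bar\partial\log\|u\|^2$ is smooth and positive on $\T$, and its integral is the degree $3$. Put $\omega_I(z)=\sum_{j\in I}\omega(z+j\tau)$ and $n=|I|$. Translation by $\tau$ is uniquely ergodic. Therefore, as $n\to\infty$,
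\begin{equation}\label{eq:weyl}
\omega_I/n\to3\quad\text{and every derivative of }\omega_I/n\text{ tends to }0,
\end{equation}
uniformly in $z$ and in the position of $I$.

Fix $z$. The function $\log\langle u(z+\xi'),u(z+\xi)\rangle$ is holomorphic in $(\bar\xi',\xi)$ near $0$. The terms of its Taylor series that involve only one of the two variables can be absorbed in normalizations and phases, as in Calabi's diastasis \cite{Ca}. So, with a suitable choice of phases,
\begin{equation}\label{eq:kernel}
\begin{aligned}
\langle\Psi_I(z+\xi'),\Psi_I(z+\xi)\rangle&=\exp\big(W(\xi',\xi)-\tfrac12W(\xi,\xi)-\tfrac12W(\xi',\xi')\big),\\
W(\xi',\xi)&=\pi\sum_{p,q\geq1}\frac{\partial^{p-1}\bar\partial^{q-1}\omega_I(z)}{p!\,q!}\,\xi^p(\bar\xi')^q .
\end{aligned}
\end{equation}
This holds in a neighborhood of $0$ that does not depend on $z$ or $I$. There, the terms of total degree at least $k$ sum to $O(n(|\xi|+|\xi'|)^k)$.

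\begin{lm}\label{lm:frame}
Let $S_I=\int_\T|\Psi_I(z)\rangle\langle\Psi_I(z)|\,\omega_I(z)\,d^2z$. Then $\|S_I-P_I\|\to0$ as $|I|\to\infty$.
\end{lm}

\begin{proof}
We have $S_I=P_IS_IP_I$ and $\Tr S_I=3n$. By \eqref{eq:rank},
\[
\Tr(S_I-P_I)^2\leq\Tr S_I^2-3n .
\]
It therefore suffices to show that, uniformly in $z$,
\begin{equation}\label{eq:laplace}
\int_\T|\langle\Psi_I(z),\Psi_I(z+\xi)\rangle|^2\,\omega_I(z+\xi)\,d^2\xi=1+o(1/n).
\end{equation}
By \eqref{eq:overlap}, the region $|\xi|_\T>n^{-2/5}$ contributes $O(ne^{-cn^{1/5}})$. On the remaining disc the squared overlap is $e^{-W(\xi,\xi)}$. Let $s=\pi\omega_I(z)\sim3\pi n$. By \eqref{eq:weyl}, there is $\beta=o(1)$ such that
\[
W(\xi,\xi)=s|\xi|^2+W_3(\xi)+O(\beta n|\xi|^4+n|\xi|^5),\qquad
\frac{\omega_I(z+\xi)}{\omega_I(z)}=1+\ell(\xi)+O(\beta|\xi|^2).
\]
Here $W_3=O(\beta n|\xi|^3)$ is homogeneous of degree three, and $\ell=O(\beta|\xi|)$ is real-linear. The integrand is thus
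\[
\frac s\pi e^{-s|\xi|^2}\Big(1+\ell(\xi)-W_3(\xi)+O\big(\beta(|\xi|^2+n|\xi|^4+n^2|\xi|^6)+n|\xi|^5\big)\Big).
\]
The odd terms integrate to zero, and the error term integrates to $O(\beta/n+n^{-3/2})$. This proves \eqref{eq:laplace}.
\end{proof}

\subsection{Coarse-graining and the gap on intervals}

On large blocks, the states $\Psi_I(z)$ behave like canonical coherent states. This gives a coarse-grained gap.

\begin{lm}\label{lm:coarse}
Fix $K\geq4$. Let $I_1,\dots,I_K$ be consecutive intervals of length $n$, with union $I$. For all large $n$,
\[
\sum_{a=1}^{K-1}\big(1-P_{I_a\cup I_{a+1}}\big)\geq K^{-2}(1-P_I).
\]
\end{lm}

\begin{proof}
Each $P_{I_b}$ commutes with all the projections in the statement, and the left side is at least $1-P_{I_b}$. So we may work on the range of $\Pi_0=\prod_bP_{I_b}$. Put $\Pi_a=P_{I_a\cup I_{a+1}}\Pi_0$ for $1\leq a<K$, and put $\Pi_K=P_I$. With $\kappa=2/K^2$, define $X$ and the coefficients $\nu_a$ by
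\[
X=\sum_{a=1}^{K-1}(\Pi_0-\Pi_a)-\kappa(\Pi_0-\Pi_K)=\sum_{a=0}^K\nu_a\Pi_a .
\]
Since $X$ vanishes on the range of $P_I$, it suffices to prove $X\geq-o(1)$.

\emph{Step 1: Reduction to an integral operator.}
Each $\Pi_a$ has the form $\bigotimes_JP_J$, where $J$ runs over a partition of $I$ into unions of blocks. Let $Y_a\subset\T^K$ consist of the points $y$ with $y_b=y_{b'}$ whenever $I_b$ and $I_{b'}$ lie in the same $J$. Give $Y_a$ the measure $\bigotimes_J\omega_J\,d^2z$, and let $Y$ be the disjoint union of $Y_0,\dots,Y_K$. Set $\Psi(y)=\bigotimes_b\Psi_{I_b}(y_b)$. By Lemma \ref{lm:frame},
\[
\int_{Y_a}|\Psi(y)\rangle\langle\Psi(y)|=\Pi_a+o(1).
\]
Define $U:\operatorname{ran}\Pi_0\to L^2(Y)$ by $(U\psi)(y)=\langle\Psi(y),\psi\rangle$, and let $\nu$ act on $L^2(Y_a)$ as multiplication by $\nu_a$. Then $U^*\nu U=X+o(1)$ and $U^*U\geq1/2$. In particular, each unit vector equals $U^*f$ for some $f$ with $\|f\|^2\leq2$. So it suffices to prove
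\[
A:=G\nu G\geq-o(1),\qquad\text{where }G=UU^*\text{ has kernel }\langle\Psi(y),\Psi(y')\rangle .
\]

\emph{Step 2: Localization.}
Multiply all distances by $\sqrt{3\pi n}$. Unit balls in $Y$ now have bounded measure. By \eqref{eq:overlap}, the kernel of $G$, and hence that of $A$, is bounded by $Ce^{-c|y-y'|^2}$ uniformly in $n$.

Cut $\T^K$ by a uniformly shifted grid of cubes $Q$ with side between $M$ and $2M$. The grid separates $y$ from $y'$ with probability at most $C|y-y'|/M$. By Schur's test, $A$ is within $O(1/M)$ in norm of the average of $\sum_Q1_QA1_Q$. It therefore suffices to prove $1_QA1_Q\geq-o(1)$ for fixed $M$, along any sequence of cubes $Q=Q_n$.

\emph{Step 3: The Gaussian limit.}
Pass to a subsequence along which the distance between any two of the $K$ coordinates of the center of $Q$ either stays bounded or diverges. This groups $\{1,\dots,K\}$ into clusters. Choose base points $z_b\in\T$, equal within each cluster, so that $Q$ stays bounded in the coordinates $y_b=z_b+\zeta_b/\sqrt{3\pi n}$.

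If $Y_a$ identifies coordinates from different clusters, it leaves every bounded set, and we discard it. Each remaining $Y_a$ becomes a linear subspace of $\C^K$. By \eqref{eq:weyl}, its measure converges to $\bigotimes_J(|J|/n)\,d^2\zeta/\pi$. By \eqref{eq:weyl} and \eqref{eq:kernel}, after a change of phases the kernel of $G$ converges locally uniformly to
\[
\langle\zeta|\zeta'\rangle=\exp\big(\bar\zeta\cdot\zeta'-\tfrac12|\zeta|^2-\tfrac12|\zeta'|^2\big).
\]
This is the overlap of coherent states in the bosonic Fock space over $\C^K$.

Let $q_a$ project $\C^K$ onto the subspace corresponding to $Y_a$, and let $p_a=\bigoplus_kq_a^{\otimes k}$. The integral of $|\zeta\rangle\langle\zeta|$ against the limiting measure on this subspace is $p_a$. The Gaussian bounds let us pass to the limit in the integral defining $A$. Hence the kernel of $A$ on $Q\times Q$ is uniformly within $o(1)$ of
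\[
\langle\zeta|X_\infty|\zeta'\rangle,\qquad X_\infty=\sum_{a\text{ not discarded}}\nu_ap_a .
\]
Since $Q$ has bounded measure, it remains to check that $X_\infty\geq0$.

If there are several clusters, then $Y_K$ and at least one $Y_a$ with $1\leq a<K$ were discarded. In that case $X_\infty\geq1-\kappa>0$. If there is one cluster, then
\[
X_\infty=\sum_{a=1}^{K-1}(1-p_a)-\kappa(1-p_K).
\]
Every $q_a$ fixes the constant vector, so we may factor out that mode and work over its orthogonal complement $F$. There $p_K$ is the vacuum projection, and $X_\infty$ annihilates the vacuum. The operator $\sum_{a=1}^{K-1}(1-q_a)$ is half the Laplacian of a path with $K$ vertices. On $F$ it is at least $1-\cos(\pi/K)\geq\kappa$. On the $k$-particle sector with $k\geq1$, we have $q_a^{\otimes k}\leq q_a\otimes1$. Thus $X_\infty\geq0$.
\end{proof}

We can now define the chain of Proposition \ref{prop:ring}. Choose an even $K\geq4$ with $2K^2\leq(K/2)^{2+\epsilon}$. Choose an even $n_0$ such that Lemma \ref{lm:coarse} holds for all $n\geq n_0/2$. The interaction is
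\[
\Phi(I)=1-P_I\qquad\text{for intervals }I\text{ of length }n_0 .
\]

\begin{cor}\label{cor:local}
Every interval $J$ lies in an interval $J'$ with $|J'|\leq C|J|$ and
\[
1-P_J\leq C|J|^{2+\epsilon}H_{J'} .
\]
\end{cor}

\begin{proof}
We iterate a comparison with coarse-grained Hamiltonians of the kind used in \cite{An}. Let $n_k=n_0(K/2)^k$. We claim that $H_I\geq(2K^2)^{-k}(1-P_I)$ whenever $|I|=n_k$. This is clear for $k=0$. If $|I|=n_{k+1}$, split $I$ into $K$ blocks of length $n_k/2$. Each term of $H_I$ occurs in at most two of the $H_{I_a\cup I_{a+1}}$. By induction and Lemma \ref{lm:coarse},
\[
2H_I\geq\sum_aH_{I_a\cup I_{a+1}}\geq(2K^2)^{-k}K^{-2}(1-P_I),
\]
which proves the claim. Now take $J'\supset J$ of length $n_k$ with $k$ minimal. Then $P_{J'}\leq P_J$ and $(2K^2)^k\leq n_k^{2+\epsilon}$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:ring}}

\emph{Upper bound.}
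Choose $\sigma\in\C$ with $|\sigma|\leq1$ and $\sigma=L\tau$ in $\T$. The product state $\bigotimes_jv\big(j(\tau-\sigma/L)\big)$ is well defined on the ring. By \eqref{eq:overlap}, on any interval $I$ of length $n_0$ it has squared overlap $1-O(L^{-2})$ with some $\Psi_I(z)$. Each of the $L$ terms thus has expectation $O(L^{-2})$, so $E_L\leq C/L$.

\medskip
\emph{Lower bound.}
Let $\delta=|L\tau|_\T\geq L^{-1/4}$, and let $\psi$ be a normalized state of energy $E_L$. We estimate the order parameter on every interval and show that the estimates must disagree somewhere. Intervals $I\subset\Z$ shorter than $L$ are read modulo $L$, so that $\Psi_{I+L}(z)=\Psi_I(z+L\tau)$.

\emph{Step 1: Estimators.}
At every site, perform the same informationally complete measurement with finitely many outcomes. Let $p_z$ be the outcome distribution in the state $v(z)$. It is an injective linear function of $|v(z)\rangle\langle v(z)|$. By \eqref{eq:overlap}, $p_z$ and $p_w$ are therefore at total variation distance at least $c|z-w|_\T$. Consequently
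\[
\sum_o\sqrt{p_z(o)p_w(o)}\leq e^{-c|z-w|_\T^2}.
\]

Let $\hat z_I$ be a maximum likelihood estimate of $z$ in the model $\Psi_I(z)$, based on the outcomes in $I$. We maximize over an $L^{-10}$-net of $\T$ with $O(L^{20})$ points. We choose the nets and break ties so that
\begin{equation}\label{eq:monodromy}
\hat z_{I+L}=\hat z_I-L\tau .
\end{equation}
Put $\rho_I=|I|^{-1/2}\log L$. In the state $\Psi_I(z)$,
\begin{equation}\label{eq:estimate}
\mathbb P\big(|\hat z_I-z|_\T>\rho_I\big)\leq CL^{-9}.
\end{equation}
Indeed, replacing $z$ by a nearest net point $z'$ changes probabilities by $O(L^{-9})$. In the state $\Psi_I(z')$, a net point $w$ with $|w-z'|_\T>\rho_I/2$ has likelihood at least that of $z'$ with probability at most $e^{-c|I|\rho_I^2/4}=e^{-c(\log L)^2/4}$. This follows from Markov's inequality for the square root of the likelihood ratio. A union bound gives \eqref{eq:estimate}.

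\emph{Step 2: Disagreement costs energy.}
Call $I$ \emph{good} if
\[
|\hat z_I-\hat z_J|_\T\leq\rho_I+\rho_J
\]
for every interval $J$ adjacent to $I$ with $|J|\leq|I|$, and call it \emph{bad} otherwise. Intervals with $|I|\leq(\log L)^2$ are always good, because $\rho_I\geq1$.

Let $(\log L)^2<|I|=o(L)$, and let $I^*$ be the concentric interval of length $3|I|$. The event that $I$ is bad is represented by an operator $0\leq B\leq1$ on $I^*$. By \eqref{eq:estimate}, its expectation in each $\Psi_{I^*}(z)$ is $O(L^{-8})$. Lemma \ref{lm:frame} gives $P_{I^*}\leq2S_{I^*}$, so
\[
\|P_{I^*}BP_{I^*}\|\leq2\Tr(S_{I^*}B)=O(L^{-7}),
\]
where the trace is over the sites of $I^*$. Split $\psi=P_{I^*}\psi+(1-P_{I^*})\psi$ and use Corollary \ref{cor:local}. In the state $\psi$, we obtain
\begin{equation}\label{eq:bad}
\mathbb P(I\text{ is bad})=\|B^{1/2}\psi\|^2\leq C|I|^{2+\epsilon}\langle\psi,H_{(I^*)'}\psi\rangle+CL^{-7}.
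\end{equation}

\emph{Step 3: Going around the ring.}
The dyadic intervals of level $k$ are $(aL2^{-k},(a+1)L2^{-k}]\cap\Z$, for $0\leq a<2^k$. Start from a level $k_0$ with $n=L2^{-k_0}$ large and $n=o(L)$. Bisect bad intervals until none remain. This produces a partition of $\{1,\dots,L\}$ into consecutive good intervals $I_1,\dots,I_N$. By \eqref{eq:monodromy}, the interval $I_{N+1}=I_1+L$ is also good. Applying goodness to the longer interval of each adjacent pair, we find
\[
\delta=|\hat z_{I_1}-\hat z_{I_{N+1}}|_\T\leq2\sum_{a=1}^N\rho_{I_a}.
\]
Each $I_a$ either has level $k_0$ or is a half of a bad interval. Hence, for every measurement outcome,
\[
\delta\leq C\log L\,\Big(Ln^{-3/2}+\sum_{I\text{ bad}}|I|^{-1/2}\Big),
\]
where $I$ runs over dyadic intervals of level at least $k_0$.

Take expectations and use \eqref{eq:bad}. At each level, every term of the Hamiltonian occurs in a bounded number of the $H_{(I^*)'}$. Summing the geometric series over levels gives a constant $C_1$, independent of $n$, with
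\[
\delta\leq C_1\log L\,\big(Ln^{-3/2}+n^{3/2+\epsilon}E_L+L^{-5}\big).
\]
Choose $k_0$ so that $n$ lies between $(4C_1\delta^{-1}L\log L)^{2/3}$ and twice this number. For large $L$, we then have $L^{1/2}\leq n\leq L^{6/7}$, and the first and third terms each contribute at most $\delta/4$. Therefore
\[
E_L\geq\frac{\delta}{2C_1n^{3/2+\epsilon}\log L}\geq\frac{c\,\delta^2}{L\,n^\epsilon(\log L)^2}\geq c'\,\delta^2L^{-1-\epsilon}.
\]
This completes the proof. \qed

\end{document}
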